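\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem*{theoA}{Theorem A}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}\noindent
  {\bf\theequation}\quad{\sl #1}\,: \ignorespaces}

\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\MC}{\mathcal M}
\newcommand{\AC}{\mathcal A}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\JL}{JL}
\newcommand{\St}{\mathrm{St}}

\title{Elliptic representations and monodromy of Drinfeld spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

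\begin{document}
\maketitle

\begin{abstract}
Dat showed that the cohomology complex of the Drinfeld tower realizes the
Langlands and Jacquet--Langlands correspondences, monodromy included, for all
elliptic representations of $GL_d$. His theorem has three hypotheses: Harris's
description of the cohomology groups, a finiteness property of the integral
cohomology, and the weight-monodromy conjecture for the varieties uniformized by
the tower. We give a short proof, which does without the second hypothesis. The
case of the discrete series is read off from the cohomology of one variety. The
other cases follow from the long exact sequences attached to induced
representations of length two. We need no splitting of the complex, no
cup-products and no theory of types.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $K$ of any characteristic, a uniformizer
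$\varpi$, an integer $d\geq1$, a prime $l$ different from the residue
characteristic, and an isomorphism $\Ql\simeq\C$. We are concerned with
$\Ql$-representations of three groups: $G=GL_d(K)$, the multiplicative group
$D^\times$ of the division algebra of invariant $1/d$ over $K$, and the Weil group
$W$ of $K$. The Langlands correspondence attaches to a smooth irreducible
representation $\pi$ of $G$ a continuous representation $\sigma(\pi)$ of $W$; we
let uniformizers correspond to geometric Frobenius elements. Call $\pi$
\emph{elliptic} if it has the cuspidal support of a discrete series
representation. That discrete series is then unique, and we write $\JL(\pi)$ for
its Jacquet--Langlands transfer to $D^\times$.

The three groups act on Drinfeld's tower $\MC=(\MC_n)_n$ of coverings of the
symmetric space $\Omega^{d-1}$ \cite{Dr}. The first two act through the quotient
$GD$ of $G\times D^\times$ by the diagonal copy of $K^\times$. Carayol \cite{Ca}
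predicted that the supercuspidal part of the cohomology realizes both
correspondences, and this was proved by Harris \cite{Ha} and Hausberger
\cite{Hau}. Beyond that part, the cohomology groups only see irreducible pieces of
$\sigma(\pi)$. Dat \cite{D1} discovered that the whole of $\sigma(\pi)$ can be
recovered from the cohomology \emph{complex} $C=R\Gamma_c(\MC,\Ql)$. Our purpose is
to reprove his main theorem. Below, $R\Hom$ is taken in the derived category of
smooth representations, and $\mathcal H^*$ is the sum of all cohomology groups.

\begin{theoA}
Assume that
\begin{itemize}
\item[\rm(H)] the groups $H^q_c(\MC,\Ql)$ are as predicted by Harris, see
  \ref{hypH};
\item[\rm(WM)] the varieties uniformized by the $\MC_n$ satisfy the
  weight-monodromy conjecture, see \ref{hypWM}.
\end{itemize}
Let $\pi$ be a smooth irreducible representation of $G$.
\begin{itemize}
\item[\rm i)] If $\pi$ is elliptic, there is an isomorphism of
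$D^\times\times W$-modules
$$\mathcal H^*\big(R\Hom_G(C,\pi)\big)\simeq
  \JL(\pi)\otimes\sigma(\pi)|\cdot|^{\frac{d-1}2}.$$
Otherwise the left-hand side is zero.
\item[\rm ii)] Let $\pi\otimes\rho$ be an irreducible representation of $GD$. If
$\pi$ is elliptic and $\rho\simeq\JL(\pi^\vee)$, there is an isomorphism of
$W$-modules
$$\mathcal H^*\big(R\Hom_{GD}(C,\pi\otimes\rho)\big)\simeq
  \sigma(\pi)|\cdot|^{\frac{d-1}2}.$$
Otherwise the left-hand side is zero.
\end{itemize}
\end{theoA}

In \cite{D1} the groups $H^q_c(\MC,\Z_l)$ are also assumed to be admissible modulo
the centre; we do not need this. The two remaining hypotheses are now known. The
first follows from the work of Boyer \cite{Bo} and the comparison of the Drinfeld
and Lubin--Tate towers \cite{FGL}. The second holds in equal characteristic by
Deligne's work, see \cite{It}. In mixed characteristic it was proved in \cite{D2},
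together with the unconditional form of the theorem, from Boyer's results on
vanishing cycles. We offer no new proof of either hypothesis.

The proofs in \cite{D1} and \cite{D2} follow the same plan. One computes the
extensions between generalized Steinberg representations and their cup-products,
and carries the result to all elliptic representations by the theory of
Bushnell and Kutzko. One then splits $C$, determines the endomorphism algebras of
its isotypic parts, and constructs a monodromy operator in these algebras. This
last step is where integral cohomology enters. After bounding the order of
nilpotence of the operator from below, one puts the action of $W$ in a normal form
and evaluates it on $\pi$ by cup-products. More recent computations by means of
the spectral action, such as \cite{Ng,Zo}, concern parameters which admit no
monodromy.

We never describe the action of $W$ on $C$. We use only that
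$V\mapsto\Ext^*(C,V)$ is a cohomological functor with values in $W$-modules, so
that \emph{its boundary maps commute with $W$}. The elliptic representations with
a given cuspidal support are the vertices of a cube. Each edge carries two induced
representations of length two, one for each orientation. Their boundary maps show
that, on moving along an edge away from the discrete series, every group
$\Ext^k(C,\pi)$ is a submodule or a quotient of one already obtained. So all of
them are subquotients of the group attached to the discrete series. That group
occurs in the dual of the cohomology of a uniformized variety, and (WM) makes it
uniserial. Its subquotients are thus determined by their constituents, which are
given by (H).

Several ingredients come from earlier work. The use of uniformization, limit
multiplicities and (WM) to detect monodromy is Dat's. So is the statement of
Proposition \ref{descent}, which refines spectral sequences of Harris and Fargues;
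our proof is a topological version of his \v Cech argument. The dimensions in
Corollary \ref{ext} are due to Dat and to Orlik \cite{Or}, after special cases of
Casselman, Borel--Wallach and Schneider--Stuhler. A proof without types, through
Tits complexes, is in \cite[7.4]{He}, and related d\'evissages are used in
\cite[\S2]{BQ}. In the principal series, our sequences of length two are the
simplest of the Yoneda extensions built in \cite{D1}, where one also finds the
vanishing by Frobenius reciprocity and the use of cohomological dimension. What is
new here is the reduction of the theorem to the discrete series by boundary maps
(Proposition \ref{transport}). Apart from the definition of the complex $C$ which
appears in the statement, recalled in \ref{complex}, nothing from \cite{D1} or
\cite{D2} is assumed.

Section \ref{example} shows the argument in the first interesting case. Section
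\ref{elliptic} contains the representation theory and Section \ref{geometry} the
geometry. The theorem is proved in Section \ref{realization}. The appendix checks,
in every characteristic, a standard consequence of limit multiplicities.

\section{The example of the half-plane}\label{example}

This section is an illustration and is not used later. Take $d=3$, replace $C$ by
the cohomology complex of $\Omega^2$, and put $F^k(V)=\Ext^k_{PGL_3(K)}(C,V)$. By
\cite{SS}, the cohomology of $C$ in degrees $2$, $3$, $4$ is
$$\St,\qquad v\otimes|\cdot|^{-1},\qquad \mathbf 1\otimes|\cdot|^{-2},$$
where $v$ is the generalized Steinberg representation attached to the parabolic
subgroup of type $(2,1)$. From this one finds that $F^{-2}(\St)$ has constituents
$1$, $|\cdot|$, $|\cdot|^2$, and that $F^{-3}(v)$ has constituents $|\cdot|$,
$|\cdot|^2$. The theorem asserts that the monodromy $N$ is non-zero on
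$F^{-3}(v)$.

The induced representation $E=\St_2|\det|^{1/2}\times|\cdot|^{-1}$ sits in an exact
sequence $0\to\St\to E\to v\to0$. Frobenius reciprocity gives
$\Ext^*(v,E)=\Ext^*(\mathbf 1,E)=0$, so the trivial character is the only
constituent of $F^*(E)$. The boundary map $F^{-3}(v)\to F^{-2}(\St)$ is therefore
injective. Its target is a summand of the dual of $H^2(\Omega^2/\Gamma)$ for a
suitable lattice $\Gamma$, and by (WM) the operator $N$ has a single Jordan block
on it. Hence $N\neq0$ on the plane $F^{-3}(v)$.

\section{Elliptic representations and correspondences}\label{elliptic}

\subsection{Classification}

We write $i_M$ and $r_M$ for normalized induction and restriction along the upper
triangular parabolic subgroup with standard Levi subgroup $M$, and also use the
product notation $\times$ for induction.

\para{Words}\label{words}
Let $d=ms$ and let $\tau$ be an irreducible supercuspidal representation of
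$GL_m(K)$. Put
$$\tau_i=\tau|\det|^{\,i+\frac{1-s}2}\quad(0\leq i\leq s-1),\qquad
  S=\{1,\dots,s-1\},\qquad L=GL_m(K)^s.$$
A \emph{word} is an ordering $u=(u_1,\dots,u_s)$ of the letters $0,\dots,s-1$. It
defines a representation $\tau_u=\tau_{u_1}\otimes\dots\otimes\tau_{u_s}$ of $L$.
The \emph{shape} of $u$ is the set of $j\in S$ such that $j-1$ stands somewhere to
the left of $j$. If $V$ is a representation of finite length of a standard Levi
subgroup containing $L$, the \emph{words of $V$} are the $u$ for which $\tau_u$ is
a constituent of $r_L(V)$, counted with multiplicity.

\begin{fact}[{\cite[\S2 and Theorem 9.3]{Ze}}]\label{zel}
The irreducible representations of $G$ with cuspidal support
$\{\tau_0,\dots,\tau_{s-1}\}$ are indexed by the subsets $I\subseteq S$, the words
of $\pi^I$ being the words of shape $I$, each once. The only discrete series among
them is $\pi^\emptyset$. Every discrete series of $G$ arises in this way from a
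unique pair $(s,\tau)$.
\end{fact}

So the elliptic representations are the $\pi^I$. For $m=1$ and $\tau$ trivial,
$\pi^I$ is the generalized Steinberg representation attached to the parabolic
subgroup $P_I$. In general it is the representation denoted $\pi^I_\rho$ in
\cite{D1}, with $\rho=\JL(\pi^\emptyset)$, since the labelling used there is
compatible with Jacquet functors.

\subsection{The Langlands correspondence}

Put $\sigma_i=\sigma(\tau_i)|\cdot|^{\frac{d-1}2}$. These representations of $W$
are irreducible and pairwise non-isomorphic, and $\sigma_{i+1}=\sigma_i|\cdot|$.
For $0\leq a\leq b\leq s-1$, let $\Sigma[a,b]$ be the $l$-adic representation whose
Weil--Deligne representation is $\sigma_a\oplus\dots\oplus\sigma_b$, with $N$
mapping $\sigma_i$ onto $\sigma_{i+1}$ for $a\leq i<b$. Its non-zero submodules are
the $\Sigma[c,b]$ with $a\leq c\leq b$. Thus, with $\Sigma=\Sigma[0,s-1]$,
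\begin{equation}\label{uniserial}
\text{a subquotient of $\Sigma$ with constituents $\sigma_a,\dots,\sigma_b$ is
isomorphic to $\Sigma[a,b]$.}
\end{equation}

Cut the interval $[0,s-1]$ between $j-1$ and $j$ for each $j\in I$, and call the
pieces the \emph{$I$-blocks}. Then
\begin{equation}\label{parameter}
\sigma(\pi^I)|\cdot|^{\frac{d-1}2}\simeq
\bigoplus_{I\text{-blocks }[a,b]}\Sigma[a,b].
\end{equation}
Indeed, let $\delta_0,\dots,\delta_{|I|}$ be the discrete series supported on the
blocks, in increasing order. By the construction of the correspondence
\cite[2.7--2.9]{Hen}, the right-hand side is the twisted parameter of the Langlands
quotient of $\delta_{|I|}\times\dots\times\delta_0$. This quotient embeds in
$\delta_0\times\dots\times\delta_{|I|}$. By Frobenius reciprocity, one of its words
lists the blocks in increasing order, and the letters of each block in decreasing
order. That word has shape $I$.

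\subsection{Extensions}

For a group $H$ with $\varpi$ in its centre, put $\ov H=H/\varpi^\Z$. We assume
that $\varpi$ acts trivially on $\pi^\emptyset$, hence on all the $\pi^I$ and
$\tau_u$. Without a subscript, $\Ext$ refers to smooth representations of $\ov G$.
We use three standard facts.
\begin{itemize}
\item[(a)] $\Ext^k(V',i_MV)=\Ext^k_{\ov M}(r_MV',V)$, since $r_M$ and $i_M$ are
exact and adjoint.
\item[(b)] All extension groups between two irreducible representations of $\ov M$
with different cuspidal supports vanish, since the Bernstein centre \cite{Be}
separates them.
\item[(c)] $\Ext^k=0$ for $k\geq d$, as one sees by tensoring with the chain
complex of the building. Moreover $\Ext^k_{\ov L}(\tau_u,-)=0$ for $k\geq s$.
Indeed $\tau_u$ is projective over the subgroup $L^0$ generated by the compact
subgroups of $L$ \cite{Be}, and $\ov L/L^0$ is a finitely generated abelian group
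of rank $s-1$.
\end{itemize}
The symbol $\triangle$ denotes symmetric difference.

\begin{lemma}\label{edge}
Let $I,I'\subseteq S$ with $I\triangle I'=\{j\}$. There is an exact sequence
$$0\to\pi^{I'}\to E\to\pi^I\to0$$
such that $\Ext^*(\pi^J,E)=0$ for every $J\subseteq S$ with
$j\notin I\triangle J$.
\end{lemma}

\begin{proof}
Let $A=\{0,\dots,j-1\}$ and $B=\{j,\dots,s-1\}$. Fact \ref{zel}, applied to these
shorter segments, gives irreducible representations $\pi_A$ and $\pi_B$ whose words
are the orderings of $A$, resp.\ $B$, in which two consecutive letters $i-1$, $i$
appear in this order exactly when $i\in I$. Put $V=\pi_A\otimes\pi_B$ if $j\in I'$,
and $V=\pi_B\otimes\pi_A$ otherwise. This is a representation of a maximal standard
Levi subgroup $M$. We take $E=i_MV$.

Suppose that a constituent of $r_M\pi^J$ has the same cuspidal support as $V$. By
transitivity of Jacquet functors, $\pi^J$ has a word in which all of $A$ precedes
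all of $B$ if $j\in I'$, and all of $B$ precedes all of $A$ if $j\notin I'$. So $j$
lies in $J$ exactly when it lies in $I'$, that is, $j\in I\triangle J$. The
vanishing now follows from (a) and (b).

By the geometric lemma \cite[2.12]{BZ}, the words of $E$ are the shuffles of a word
of $\pi_A$ with a word of $\pi_B$, each once. These are the words of shape $I$ or
$I'$. So $E$ has length two, with constituents $\pi^I$ and $\pi^{I'}$. The
vanishing for $J=I$ shows that $\pi^I$ is not a submodule.
\end{proof}

\begin{coro}\label{ext}
The space $\Ext^k(\pi^J,\pi^I)$ has dimension one if $k=|I\triangle J|$, and is
zero otherwise.
\end{coro}

\begin{proof}
Go from $J$ to $I$ by changing the elements of $I\triangle J$ one at a time. At
each step the boundary map of Lemma \ref{edge} is bijective, so
$$\Ext^k(\pi^J,\pi^J)\simeq\Ext^{k+|I\triangle J|}(\pi^J,\pi^I)\qquad(k\in\Z).$$
By (c) there is a largest $e$ with $\Ext^e(\pi^J,\pi^J)\neq0$. By Schur's lemma it
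suffices to show that $e=0$. Put $k=e+s-1$. Then
$\Ext^k(\pi^J,\pi^{S\setminus J})\neq0$, while $\Ext^{k+1}(\pi^J,\pi^I)=0$ for all
$I$. Now $\pi^{S\setminus J}$ is a quotient of some $i_L\tau_u$, and the
constituents of the kernel are among the $\pi^I$. Hence
$$\Ext^k_{\ov L}(r_L\pi^J,\tau_u)=\Ext^k(\pi^J,i_L\tau_u)\neq0,$$
and (c) gives $k\leq s-1$.
\end{proof}

\section{Equivariant cohomology of Drinfeld spaces}\label{geometry}

\subsection{The cohomology complex}

\para{$l$-adic coefficients}
Let $X$ be a Hausdorff Berkovich space over the completed algebraic closure of
$K$. By a \emph{system} on $X$ we mean a projective system $(\mathcal F_r)_r$ of
\'etale sheaves with $l^r\mathcal F_r=0$. The complex $R\Gamma_c(X,\Z_l)$ is the
value at $(\Z/l^r)_r$ of the right derived functor of
$(\mathcal F_r)_r\mapsto\Gamma_c(X,\varprojlim\mathcal F_r)$, see \cite[4.1]{Fa}.
Extending scalars gives $R\Gamma_c(X,\Ql)$. When an abstract group acts on $X$, any
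equivariant resolution by injective systems computes this complex together with the
action.

\para{The complex of the tower}\label{complex}
We consider the $\MC_n$ over the completed algebraic closure of $K$, with the
actions normalized as in \cite{D1}. Thus $\MC_0$ is a disjoint union of copies of
$\Omega^{d-1}$ indexed by $h\in\Z$. For $n\geq1$, $\MC_n$ is a Galois covering of
$\MC_0$ with group $\mathcal O_D^\times/U_n$, where $U_n=1+\varpi^n\mathcal O_D$.
The object $C$ of Theorem A is the smooth model of
$\varinjlim_nR\Gamma_c(\MC_n,\Ql)$ defined in \cite{D1}, following Berkovich. For
us this means the following, and our proof applies to any such model.
\begin{itemize}
\item[(C1)] $C$ is a complex of smooth $GD$-modules with a commuting action of $W$.
\item[(C2)] $C^{U_n}$ computes $R\Gamma_c(\MC_n,\Ql)$, with the action of the
abstract group $G\times W$.
\item[(C3)] The decomposition of $\MC_0$ gives a decomposition
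$C=\bigoplus_{h\in\Z}C^{(h)}$, and $(g,\delta,w)$ shifts $h$ by the valuation of
$\det(g)^{-1}\,\mathrm{Nrd}(\delta)\,\mathrm{Art}^{-1}(w)$.
\end{itemize}
No continuity is required of the action of $W$. From now on, a $W$-module is just
a module over the abstract group.

\subsection{First reductions}\label{reductions}

Let $\chi$ be an unramified character of $K^\times$, viewed also as a character of
$G$, $D^\times$ and $W$. By (C3), multiplication by $\chi(\varpi)^h$ on $C^{(h)}$ is
an isomorphism $C\simeq C\otimes(\chi^{-1}\boxtimes\chi\boxtimes\chi)$. Since $\JL$
and $\sigma$ commute with twisting, the assertions of Theorem A for $(\pi,\rho)$ and
for $(\pi\chi,\rho\chi^{-1})$ are equivalent. So we may assume that $\varpi$ acts
trivially on $\pi$ and $\rho$.

The element $\varpi\in G$ shifts $h$ by $-d$. Hence the terms and the cohomology
groups of $C$ are free over $\Ql[\varpi^\Z]$. The complex $\ov C=C/(\varpi-1)C$
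therefore computes the derived coinvariants of $\varpi^\Z$, and its cohomology is
that of $\MC/\varpi^\Z$. Since $\ov{D^\times}$ is compact, we have
$$\ov C=\bigoplus_\rho\rho^\vee\otimes C_\rho,\qquad
  C_\rho=\Hom_{D^\times}(\rho^\vee,\ov C),$$
where $\rho$ runs over the irreducible representations of $\ov{D^\times}$. For a
smooth $\ov G$-module $V$, put
$$F_\rho^k(V)=\Ext^k(C_\rho,V).$$
This is a cohomological functor of $V$ with values in $W$-modules.

Coinvariants are left adjoint to inflation, and $\ov{GD}$ is the quotient of
$\ov G\times\ov{D^\times}$ by a compact central subgroup. So
$$\mathcal H^kR\Hom_G(C,\pi)=\prod_\rho\rho\otimes F^k_\rho(\pi),\qquad
  \mathcal H^kR\Hom_{GD}(C,\pi\otimes\rho^\vee)=F^k_\rho(\pi).$$
As $\JL$ commutes with contragredients, both parts of Theorem A reduce to the
following statement, for irreducible representations $\pi$ of $\ov G$ and $\rho$ of
$\ov{D^\times}$:
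\begin{equation}\label{goal}
\bigoplus_kF^k_\rho(\pi)\simeq
\begin{cases}
\sigma(\pi)|\cdot|^{\frac{d-1}2}&\text{if $\pi$ is elliptic and $\JL(\pi)=\rho$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Passing to a compact quotient}\label{quotient}

Let $\Gamma$ be a discrete, cocompact, torsion-free subgroup of $\ov G$, and let
$\widetilde\Gamma$ be its inverse image in $G$. The group $\widetilde\Gamma$ acts
freely and properly on the extended building of $G$, so it has finite homological
dimension. It also acts freely and properly on $X=\MC_n$. The map
$f:X\to Y=X/\widetilde\Gamma$ is a local isomorphism, and a covering of the
underlying topological spaces. With its action of $W$, the space $Y$ comes from a
smooth proper variety over $K$ (\cite{Mu} and GAGA; see also \cite{RZ}). These
$Y=Y_{\Gamma,n}$ are the uniformized varieties that we use. The groups
$H^q(Y,\Z/l^r)$ agree with the algebraic ones \cite[7.1]{Bk1}. In particular they
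are finite, so $R\Gamma_c(Y,\Ql)$ computes the usual $l$-adic cohomology of the
variety.

\begin{prop}\label{descent}
For every $q$ there is an isomorphism of $W$-modules
$$\Ext^{-q}\big(\ov C^{\,U_n},\mathcal C^\infty(\Gamma\backslash\ov G)\big)
  \simeq H^q(Y_{\Gamma,n},\Ql)^\vee.$$
\end{prop}

\begin{proof}
By Shapiro's lemma the left-hand side is $\Ext^{-q}_\Gamma(\ov C^{\,U_n},\Ql)$. This
is dual to the $q$-th cohomology group of the derived
$\widetilde\Gamma$-coinvariants of $C^{U_n}$. By (C2) it suffices to identify,
$W$-equivariantly, the derived coinvariants of $R\Gamma_c(X,\Z_l)$ with
$R\Gamma_c(Y,\Z_l)$.

Take an injective resolution $(\mathcal I^\bullet_r)_r$ of $(\Z/l^r)_r$ among
$W$-equivariant systems on $Y$, and put
$\AC^\bullet=\varprojlim\mathcal I^\bullet_r$. Forgetting $W$ and applying $f^*$
preserve injectives and limits, since both functors have exact left adjoints. So
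the two complexes in question are $\Gamma_c(X,f^*\AC^\bullet)$ and
$\Gamma_c(Y,\AC^\bullet)$. Summation along the fibres of $f$ maps the first to the
second and commutes with $W$. As $\widetilde\Gamma$ has finite homological
dimension, we need only show, for each term $\AC$, that $\Gamma_c(X,f^*\AC)$ has no
higher $\widetilde\Gamma$-homology and that summation identifies its coinvariants
with $\Gamma_c(Y,\AC)$.

For an open subset $\iota:U\hookrightarrow Y$ we have
$\AC(U)=\Hom\big((\iota_!\Z/l^r)_r,(\mathcal I_r)_r\big)$. By injectivity, $\AC$ is
flabby on the topological space $Y$, hence c-soft. The same holds for $f^*\AC$ on
$X$. Cover the compact space $Y$ by finitely many open sets $Y_a$ over which $f$ is
trivial. The alternating \v Cech complex
$$\cdots\to\bigoplus_{a<b}\Gamma_c(Y_a\cap Y_b,\AC)\to
  \bigoplus_a\Gamma_c(Y_a,\AC)\to\Gamma_c(Y,\AC)\to0$$
is exact, because it is obtained by applying $\Gamma_c$ to a bounded exact complex
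of c-soft sheaves \cite[2.5]{KS}. So is the analogous complex for $f^*\AC$ and the
covering of $X$ by the $f^{-1}Y_a$. If $U$ is contained in some $Y_a$, then
$\Gamma_c(f^{-1}U,f^*\AC)\simeq\Z[\widetilde\Gamma]\otimes\Gamma_c(U,\AC)$. Thus the
second complex resolves $\Gamma_c(X,f^*\AC)$ by induced modules, and the
coinvariants of this resolution form the displayed resolution of
$\Gamma_c(Y,\AC)$.
\end{proof}

\section{Cohomological realization of the correspondences}\label{realization}

Fix an irreducible representation $\rho$ of $\ov{D^\times}$ and write $F=F_\rho$.
Let $(s,\tau)$ be the pair such that $\JL(\pi^\emptyset)=\rho$. We use the notation
of Section \ref{elliptic}, and put $[1,i]=\{1,\dots,i\}$, which is empty for $i=0$.

\subsection{Description of the cohomology}

\para{Hypothesis {\rm(H)}}\label{hypH}
For each $\rho$, Harris's description of the $\rho^\vee$-part of the cohomology of
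$\MC/\varpi^\Z$ reads
$$H^{d-1+i}(C_\rho)\simeq\pi^{[1,i]}\otimes\sigma_i^\vee\qquad(0\leq i\leq s-1)$$
as $G\times W$-modules, all other cohomology groups being zero. (The vanishing in
degrees below $d-1$ is unconditional \cite[6.2]{Bk2}.)

\begin{lemma}\label{constituents}
\begin{itemize}
\item[\rm i)] For every smooth $\ov G$-module $V$, the $W$-module $F^k(V)$ has a
finite filtration with graded pieces
$\Ext^{k+d-1+i}(\pi^{[1,i]},V)\otimes\sigma_i$, for $0\leq i\leq s-1$.
\item[\rm ii)] If $\pi$ is irreducible and is none of the $\pi^I$, then
$F^*(\pi)=0$.
\item[\rm iii)] Number the $I$-blocks increasingly by $t=0,\dots,|I|$. For
$k=1-d+|I|-2t$, the constituents of $F^k(\pi^I)$ are the $\sigma_i$ with $i$ in the
$t$-th block, each once. For all other $k$ we have $F^k(\pi^I)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The spectral sequence $\Ext^p(H^q(C_\rho),V)\Rightarrow F^{p-q}(V)$ is
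$W$-equivariant. By (H), its row $q=d-1+i$ is $\sigma_i$-isotypic. The $\sigma_i$
are distinct, so it degenerates. This gives i), and ii) follows by (b). By i) and
Corollary \ref{ext}, $\sigma_i$ occurs exactly once in $F^*(\pi^I)$, in degree
$$|I\triangle[1,i]|-(d-1+i)=1-d+|I|-2\,|I\cap[1,i]|.$$
Finally, $|I\cap[1,i]|$ is the number of the block containing $i$.
\end{proof}

\subsection{Uniformization and purity}

\para{Hypothesis {\rm(WM)}}\label{hypWM}
Let $V$ be a continuous finite-dimensional representation of $W$, with monodromy
operator $N$. Suppose that $V$ has a weight filtration, that is, an increasing
$W$-stable filtration such that the eigenvalues of geometric Frobenius elements on
$\Gr_cV$ are Weil numbers of weight $c$. We call $V$ \emph{pure of weight $q$} if
$N^r:\Gr_{q+r}V\to\Gr_{q-r}V$ is bijective for all $r\geq0$. Purity passes to direct
summands, and to duals with the opposite weight. Hypothesis (WM) says that
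$H^q(Y_{\Gamma,n},\Ql)$ is pure of weight $q$.

\begin{prop}\label{discrete}
We have $F^{1-d}(\pi^\emptyset)\simeq\Sigma$.
\end{prop}

\begin{proof}
Choose $\Gamma$ such that $\pi^\emptyset$ is a direct summand of
$\mathcal C^\infty(\Gamma\backslash\ov G)$ (Proposition \ref{lattice}), and $n$ such
that $\rho$ is trivial on $U_n$. Then $C_\rho$ is a direct summand of
$\ov C^{\,U_n}$. By Proposition \ref{descent}, $V=F^{1-d}(\pi^\emptyset)$ is a direct
summand of $H^{d-1}(Y_{\Gamma,n},\Ql)^\vee$. So $V$ is continuous, and pure by (WM).

By Lemma \ref{constituents}, the constituents of $V$ are
$\sigma_0,\dots,\sigma_{s-1}$, each once. Being irreducible, $\sigma_0$ has a single
weight $c$, and then $\sigma_i$ has weight $c-2i$. These weights are distinct, so the
Weil--Deligne representation of $V$ is $\bigoplus_i\sigma_i$, with
$N\sigma_i\subseteq\sigma_{i+1}$. By purity the two extreme weights are symmetric
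about $1-d$, and $N^{s-1}$ maps $\sigma_0$ onto $\sigma_{s-1}$. Hence every map
$N:\sigma_i\to\sigma_{i+1}$, $i<s-1$, is bijective.
\end{proof}

\subsection{Proof of Theorem A}

\begin{prop}\label{transport}
For all $I\subseteq S$ and all $k$, the $W$-module $F^k(\pi^I)$ is isomorphic to a
subquotient of $\Sigma$.
\end{prop}

\begin{proof}
For $I=\emptyset$ this follows from Proposition \ref{discrete} and Lemma
\ref{constituents}~iii). Assume it for $I$, and let $I'=I\cup\{j\}$ with
$j\notin I$. By Lemma \ref{constituents}~iii), the indices $i$ of the constituents
of $F^k(\pi^{I'})$ lie in a single $I'$-block. Since $j\in I'$, either they are all
less than $j$, or they are all at least $j$.

In the first case, take the sequence $0\to\pi^{I'}\to E\to\pi^I\to0$ of Lemma
\ref{edge}. It gives an exact sequence of $W$-modules
$$F^{k-1}(\pi^I)\to F^k(\pi^{I'})\to F^k(E).$$
For $i<j$ we have $j\notin I\triangle[1,i]$, so $\Ext^*(\pi^{[1,i]},E)=0$. By Lemma
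\ref{constituents}~i), $\sigma_i$ does not occur in $F^k(E)$. The second arrow is
therefore zero, and $F^k(\pi^{I'})$ is a quotient of $F^{k-1}(\pi^I)$.

In the second case, exchange $I$ and $I'$ in Lemma \ref{edge}. We get a sequence
$0\to\pi^I\to E'\to\pi^{I'}\to0$, and an exact sequence of $W$-modules
$$F^k(E')\to F^k(\pi^{I'})\to F^{k+1}(\pi^I).$$
For $i\geq j$ we have $j\notin I'\triangle[1,i]$, so $\sigma_i$ does not occur in
$F^k(E')$. The first arrow is therefore zero, and $F^k(\pi^{I'})$ embeds in
$F^{k+1}(\pi^I)$.
\end{proof}

\para{End of the proof}
Let $[a,b]$ be the $t$-th $I$-block. Lemma \ref{constituents}~iii), Proposition
\ref{transport} and \eqref{uniserial} give
$$F^{\,1-d+|I|-2t}(\pi^I)\simeq\Sigma[a,b],$$
and $F^k(\pi^I)$ vanishes in the other degrees. Summing over the blocks and using
\eqref{parameter}, we obtain the first line of \eqref{goal}. The second line is
Lemma \ref{constituents}~ii), because the $\pi^I$ are exactly the elliptic
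representations $\pi$ with $\JL(\pi)=\rho$. By \ref{reductions}, Theorem A is
proved.\qed

\section{Appendix}

\subsection{Discrete series and cocompact lattices}

The next statement is a weak form of the limit multiplicity theorem, for which see
\cite{Ro} when $K$ is $p$-adic. We include an argument valid in all
characteristics. It uses L\"uck's approximation theorem \cite{Lu}, with algebraic
coefficients as in \cite{DLMSY}, in the following form. \emph{Let
$\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ be normal subgroups of finite index of a
group $\Gamma_0$, with trivial intersection. If a matrix over
$\ov{\mathbb Q}[\Gamma_0]$ has a non-zero kernel on $\ell^2(\Gamma_0)^a$, then it has
a non-zero kernel on $\C[\Gamma_0/\Gamma_t]^a$ for large $t$.} For related uses of
approximation in totally disconnected groups, see \cite{PST}.

\begin{prop}\label{lattice}
Every discrete series representation $\pi$ of $\ov G$ is a direct summand of
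$\mathcal C^\infty(\Gamma\backslash\ov G)$ for some discrete, cocompact,
torsion-free subgroup $\Gamma$.
\end{prop}

\begin{proof}
The group $SL_d(K)$ is closed and cocompact in $\ov G$, and it contains a cocompact
lattice \cite{BH}. This lattice is finitely generated and linear, hence residually
finite. It acts properly and cocompactly on the building, so it has finitely many
conjugacy classes of torsion elements. It therefore has a torsion-free subgroup
$\Gamma_0$ of finite index, with a chain $(\Gamma_t)$ as above.

Write $\pi=\pi^\emptyset$. The supercuspidal representation $\tau$ has central
character of finite order, so it is defined over $\ov{\mathbb Q}$, and so is $\pi$.
By noetherianity \cite{Be}, $\pi$ is the cokernel of a map, defined over
$\ov{\mathbb Q}$, between finite sums of modules $\mathcal C_c^\infty(\ov G/U)$ with
$U$ compact open. These modules are free of finite rank over $\Gamma_0$. So there is
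a matrix over $\ov{\mathbb Q}[\Gamma_0]$ whose kernel on $V^a$ is
$\Hom_{\Gamma_0}(\pi,V)$, for every $\C[\Gamma_0]$-module $V$.

For $V=\ell^2(\Gamma_0)$ this kernel is non-zero: restrict to $\Gamma_0$ the smooth
matrix coefficients of $\pi$, which are square-integrable on $\ov G$. Hence, for
large $t$,
$$\Hom_{\ov G}\big(\pi,\mathcal C^\infty(\Gamma_t\backslash\ov G)\big)
 =\Hom_{\Gamma_0}\big(\pi,\C[\Gamma_0/\Gamma_t]\big)\neq0.$$
Finally $\mathcal C^\infty(\Gamma_t\backslash\ov G)$ is admissible and unitary, hence
semisimple.
\end{proof}

\end{document}
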